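\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{pr}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\def\Proof{{\sl Proof.}\ }
\def\M{\mathfrak{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SD}{\widetilde{\mathrm{SDer}}}

\title[Polynomial Curves and Tangent Lie Algebras]{Polynomial Curves and Tangent Lie Algebras of Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shestakov and Umirbaev attached a Lie algebra of derivations to every group of automorphisms of a free algebra that contains the affine (or linear) group. They proved that it consists of derivations of constant divergence for Nielsen--Schreier varieties and for the varieties of associative, commutative associative, and metabelian Lie algebras. We give a short elementary proof of this theorem. The tangent algebra turns out to be spanned by the Euler derivation and the velocities of polynomial curves in the group, and the divergence of a velocity is read off from a determinant. We also show by an example that the theorem does not extend to all varieties.
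\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The automorphism group of a free group is filtered by the kernels of its actions on the free nilpotent quotients \cite{Andreadakis}. The associated graded Lie ring embeds in the derivations of a free Lie ring, and its image is constrained by the vanishing of certain traces \cite{ES11}. Filtrations of the same kind were used by Anick \cite{Anick} for polynomial algebras and by Bryant and Drensky \cite{BD1,BD2} for relatively free algebras.

Let $A$ be a free algebra of finite rank in a variety $\M$ over a field of characteristic zero. Let $H\subseteq\Aut(A)$ be a subgroup containing all affine automorphisms, or all linear ones if $A$ has no identity. Shestakov and Umirbaev \cite{SU} assembled the lowest nonlinear terms of the elements of $H$ into the \emph{tangent algebra} $T(H)$. They proved that $T(H)$ is a graded Lie subalgebra of $\Der(A)$ \cite[Theorem 1]{SU}. Their main theorem \cite[Theorem 2]{SU} says that this subalgebra consists of derivations of constant divergence if $\M$ is a Nielsen--Schreier variety or the variety of associative, commutative associative, or metabelian Lie algebras. Their criterion for absolute wildness rests on this result.

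The proof in \cite{SU} has two parts. In the first, closure of $T(H)$ under scalars and under each type of bracket is checked by a separate computation. The longest one, for brackets with partial derivatives, removes unwanted terms with the help of auxiliary automorphisms built at each stage. The second part extends a trace lemma of Bryant and Drensky \cite{BD1} to tensor products of several free associative algebras, by induction on the number of factors and the Razmyslov--Procesi theorem \cite{Procesi,Razmyslov}.

We prove both theorems in full and shorten both parts. The velocities of polynomial curves in $H$ form a graded Lie algebra for formal reasons, and we show that its positive part is that of $T(H)$. The only step that needs an idea is the substitution
\[
g(t)\longmapsto g(ct)^{2^r}g(2ct)^{-1},\qquad c=(2^r-2)^{-1},
\]
which keeps the velocity of a curve and removes $t^r$ from its lowest nonlinear term. All the closure computations then become unnecessary. In the second part, one explicit matrix representation replaces the induction and the theory of trace identities. The commutative and metabelian cases need no matrix representations at all.

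Several ingredients are old. Defining a tangent algebra by curves is standard in Lie theory; see \cite{Klyachko} for polynomial curves, \cite{HM} for abstract groups of diffeomorphisms, and \cite{FK,PZ} for ind-groups. The displayed substitution is a group version of Richardson extrapolation \cite{Richardson}. Conjugation by dilations and the determinant argument both appear in \cite{SU}, following \cite{Anick,BD1,BD2}. The matrices of Lemma \ref{cycle} are the familiar staircase of matrix units, closed into a cycle. Lemma \ref{NS} is due to Umirbaev \cite{U94,U96}; it is quoted in \cite{SU}, and we include a proof to keep the argument self-contained. What we add is the comparison of curves with the filtration, and the shorter route that results.

Section 2 describes $T(H)$ by curves, and Section 3 proves the main theorem. Section 4, which is not needed for that proof, answers \cite[Problem 2]{SU} in the negative: some hypothesis on $\M$ is necessary.

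\section{Tangent Lie algebras and polynomial curves}

Fix a field $K$ of characteristic zero and a nontrivial variety $\M$ of $K$-algebras. Let $A=\bigoplus_m A_m$ be the free algebra of $\M$ on $x_1,\ldots,x_n$, graded by degree and taken with an identity if $\M$ is unitary. The derivation sending each $x_k$ to $f_k$ is written $\sum_k f_k\partial_k$. It has degree $i$ if all $f_k\in A_{i+1}$. This gives a grading
\[
L=\Der(A)=L_{-1}\oplus L_0\oplus L_1\oplus\ldots,
\]
where $L_0\simeq\mathfrak{gl}_n(K)$, and $L_{-1}=0$ if $A$ has no identity. The Euler derivation $E=\sum_k x_k\partial_k$ satisfies $[E,D]=iD$ for $D\in L_i$.

Let $\Gr_n$ be the group of affine automorphisms if $A$ has an identity, and the group of linear automorphisms otherwise. It contains the dilations $\delta_c:x_k\mapsto cx_k$, $c\neq0$. Automorphisms are multiplied as operators on $A$.

For $i\geq1$, let $\IA(i)$ be the group of automorphisms $\phi$ with $\phi(x_k)-x_k\in A_{i+1}+A_{i+2}+\ldots$ for all $k$. Expanding $\phi$ on monomials gives
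\begin{equation}\label{expand}
\phi=\Id+\phi_i+\phi_{i+1}+\ldots,
\end{equation}
where the operator $\phi_j$ raises degrees by $j$, the sum is finite on each element, and $\phi_i$ is a derivation. Put $T_i(\phi)=\phi_i$. Multiplying two such expansions shows that $T_i:\IA(i)\to (L_i,+)$ is a group homomorphism with kernel $\IA(i+1)$.

Fix a group $H$ with $\Gr_n\subseteq H\subseteq\Aut(A)$. Following \cite{SU}, put $H_i=H\cap\IA(i)$, $V_i=T_i(H_i)$, and
\[
T(H)=L_{-1}\oplus L_0\oplus V_1\oplus V_2\oplus\ldots.
\]
So far the $V_i$ are only additive groups.

\begin{df}
A \emph{curve} in a subgroup $G\subseteq\Aut(A)$ is a $K[t]$-linear automorphism $g=g(t)$ of the algebra $A[t]$ such that $g(0)=\Id$ and $g(c)\in G$ for all $c\in K$. Its \emph{velocity} is the derivation $\dot g\in L$ defined by $g\equiv\Id+t\dot g \pmod{t^2}$. The set of velocities of all curves in $H$ is denoted by $C$.
\end{df}

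\begin{lm}\label{lie}
$C$ is a graded Lie subalgebra of $L$.
\end{lm}
\Proof Let $g,h$ be curves in $H$, $c\in K$, and $\phi\in H$. The curves $gh$, $g(ct)$, and $\phi g\phi^{-1}$ have velocities $\dot g+\dot h$, $c\dot g$, and $\phi\dot g\phi^{-1}$. So $C$ is a subspace stable under conjugation by $H$. Hence, for $D=\sum_i D_i\in C$ with $D_i\in L_i$, the Laurent polynomials
\[
\delta_tD\delta_t^{-1}=\sum_i t^iD_i,\qquad g(t)Dg(t)^{-1}=D+t[\dot g,D]+\ldots
\]
take values in $C$ at all nonzero $t\in K$. Since $K$ is infinite, their coefficients lie in $C$. $\Box$

\begin{lm}\label{in}
$V_i\subseteq C$ for all $i\geq1$.
\end{lm}
\Proof Write $\phi\in H_i$ as in \eqref{expand} and put $\Phi(t)=\Id+t^i\phi_i+t^{i+1}\phi_{i+1}+\ldots$. Then $\Phi(0)=\Id$ and $\Phi(c)=\delta_c\phi\delta_c^{-1}\in H$ for $c\neq0$. Thus $\Phi$ is an automorphism of $A[t]$, whose inverse is built from $\phi^{-1}$ in the same way. The curve $\Phi(1+t)\phi^{-1}$ has velocity $(i\phi_i+(i+1)\phi_{i+1}+\ldots)\phi^{-1}$. Its component of degree $i$ is $i\phi_i$, so $\phi_i\in C$ by Lemma \ref{lie}. $\Box$

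\begin{lm}\label{out}
$C\cap L_i\subseteq V_i$ for all $i\geq1$.
\end{lm}
\Proof Let $0\neq D=\dot g\in L_i$, where $g$ is a curve in $H$. Let $\alpha$ be the affine part of $g$, obtained by deleting from each $g(x_k)$ the terms of degree at least $2$ in $x_1,\ldots,x_n$. The $g(x_k)$ without their constant terms still generate $A[t]$, so their linear parts span $A_1[t]$ over $K[t]$. Hence $\alpha$ is invertible and is a curve in $\Gr_n$. Also $\dot\alpha=0$, since $i\geq1$. So $g\alpha^{-1}$ is a curve in $H_1$ with velocity $D$.

Let $j$ be the largest integer such that some curve in $H_j$ has velocity $D$; clearly $1\leq j\leq i$. Among these curves choose $g$ for which the polynomial
\[
T_j(g(t))=tD_1+t^2D_2+\ldots,\qquad D_q\in L_j,
\]
has the fewest nonzero terms. Suppose that $D_r\neq0$ for some $r\geq2$, and put
\[
h(t)=g(ct)^{2^r}g(2ct)^{-1},\qquad c=(2^r-2)^{-1}.
\]
This is a curve in $H_j$ with velocity $(2^rc-2c)D=D$. Since $T_j$ is a homomorphism,
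\[
T_j(h(t))=\sum_q(2^r-2^q)c^qt^qD_q.
\]
This polynomial has fewer terms, a contradiction.

Thus $T_j(g(t))=tD_1$, where $D_1$ is the component of $D$ of degree $j$. If $j<i$, then $D_1=0$ and $g$ is a curve in $H_{j+1}$, contrary to the choice of $j$. So $j=i$ and $D=T_i(g(1))\in V_i$. $\Box$

\begin{theor}\label{t1}
For every variety $\M$ we have $T(H)=KE+C$. In particular, $T(H)$ is a graded Lie subalgebra of $\Der(A)$.
\end{theor}
\Proof By Lemmas \ref{in} and \ref{out}, $C\cap L_i=V_i$ for $i\geq1$. The translations $x_k\mapsto x_k+t$, if $A$ has an identity, show that $L_{-1}\subseteq C$. The transvections $x_k\mapsto x_k+tx_l$, $l\neq k$, have velocities $x_l\partial_k$, which generate $\mathfrak{sl}_n(K)$. As $L_0=KE+\mathfrak{sl}_n(K)$ and $C$ is a graded subalgebra, we get $T(H)=KE+C$. Finally, $E$ normalizes every graded subspace of $L$. $\Box$

\section{Jacobian matrices and divergence}

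We recall the definitions from \cite[Section 3]{SU}. In the free algebra of $\M$ on $x_1,\ldots,x_n,y_1,\ldots,y_n$, let $\Omega$ be the component of total degree one in the $y_k$. The \emph{universal enveloping algebra} $U$ of $A$ is the unital algebra of operators on $\Omega$ generated by the left and right multiplications $l_a,r_a$, $a\in A$. The $U$-module $\Omega$ is free on $y_1,\ldots,y_n$. The derivation $d:A\to\Omega$ with $d(x_k)=y_k$ defines the Fox derivatives by
\[
d(f)=\sum_l\frac{\partial f}{\partial x_l}\,y_l,\qquad \frac{\partial f}{\partial x_l}\in U.
\]
If $D$ is a derivation or an endomorphism, its \emph{Jacobian matrix} is $J(D)=(\partial D(x_k)/\partial x_l)_{k,l}$.

\begin{df}
The \emph{divergence} $\mathrm{div}(D)$ of $D\in L$ is the class of $\Tr J(D)$ in $U/([U,U]+\Rad U)$. Here $[U,U]$ is the span of the commutators and $\Rad U$ is the Jacobson radical. The derivations with constant divergence, that is, with $\mathrm{div}(D)$ in the image of $K$, form the space $\SD(A)$.
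\end{df}

\begin{lm}\label{det}
Let $S$ be a commutative $K$-algebra without nonzero nilpotent elements, and let $\rho:U\to M_s(S)$ be a unital homomorphism. Then $\Tr\rho(\Tr J(D))=0$ for all $D\in C$.
\end{lm}
\Proof Let $D=\dot g$. Each $x_k$ is a polynomial over $K[t]$ in $g(x_1),\ldots,g(x_n)$. Applying $d$ expresses $y_k$ as a $U[t]$-linear combination of the $d(g(x_l))$. So the matrix $J(g)=I+tJ(D)+\ldots$ has a left inverse over $U[t]$. Applying $\rho$ to its entries, we find that
\[
\det\rho(J(g))=1+t\Tr\rho(\Tr J(D))+\ldots
\]
is a unit of $S[t]$. As $S$ has no nonzero nilpotents, all units of $S[t]$ are constant. $\Box$

\begin{lm}\label{cycle}
Let $Q=F\otimes F'$, where $F$ and $F'$ are free associative algebras with identity. If $f\in Q\setminus[Q,Q]$, then $\Tr\rho(f)\neq0$ for some unital homomorphism $\rho:Q\to M_s(K[\lambda,\mu])$.
\end{lm}
\Proof For a word $w=z_1\ldots z_m$ of length $|w|=m\geq1$, let $\rho_w$ be the representation of the free algebra that sends each letter $z$ to
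\[
\rho_w(z)=\sum_{p:\ z_p=z}e_{p,p+1}\in M_m(K),
\]
where the indices of the matrix units are read modulo $m$. For the empty word, send all letters to $0\in M_1(K)$. If $|u|=m\geq1$, then $\Tr\rho_w(u)$ counts the positions from which one reads $u$ around the cycle $w$. So for all words $u,w$ of equal length, $\Tr\rho_w(u)\neq0$ exactly when $u$ is a cyclic shift of $w$.

Shifting either factor of a monomial $u\otimes u'$ cyclically does not change it modulo $[Q,Q]$, and traces vanish on $[Q,Q]$. We may therefore assume that $f$ contains a monomial $w\otimes w'$ with coefficient $c\neq0$ and contains no other shift of it. Define
\[
\rho(u\otimes u')=\lambda^{|u|}\mu^{|u'|}\,\rho_w(u)\otimes\rho_{w'}(u').
\]
The coefficient of $\lambda^{|w|}\mu^{|w'|}$ in $\Tr\rho(f)$ is $c\,\Tr\rho_w(w)\Tr\rho_{w'}(w')\neq0$. $\Box$

\medskip

A variety is \emph{Nielsen--Schreier} if all subalgebras of its free algebras are free.

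\begin{lm}\label{NS} \cite{U94,U96}
If $\M$ is Nielsen--Schreier, then $U$ is a free associative algebra.
\end{lm}
\Proof Grade the free algebra on $x_1,\ldots,x_n,y$ by total degree and by degree in $y$. The sum $N$ of all its components except $Ky$ is a subalgebra, hence free. Let $N_+$ be its part of positive degree. Choose a bihomogeneous basis $Z\supseteq\{x_1,\ldots,x_n\}$ of $N_+$ modulo $N_+^2$. By induction on degree, $Z$ generates $N$. Since $N$ has free generators in $N_+$, the associated graded algebra of $N$ for the powers of $N_+$ is free on the image of $Z$. The lowest part of a nontrivial relation among the elements of $Z$ would be a relation there, so $Z$ generates $N$ freely.

The part of $N$ linear in $y$ is $U_+y$, where $U_+$ is the part of $U$ of positive degree. It is therefore a free $U$-module on the elements $u_\nu y\in Z$ that are linear in $y$. So $U=K\oplus U_+$, with $U_+$ free on the homogeneous elements $u_\nu$. By induction on degree, the words in the $u_\nu$ form a basis of $U$. $\Box$

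\begin{theor}\label{t2} \cite[Theorem 2]{SU}
Suppose that $\M$ is
\begin{enumerate}
\item a Nielsen--Schreier variety, or
\item the variety of associative algebras, or
\item the variety of commutative associative algebras, or
\item the variety of metabelian Lie algebras.
\end{enumerate}
Then, whenever $\Gr_n\subseteq H\subseteq\Aut(A)$, the tangent algebra $T(H)$ is a Lie algebra of derivations contained in $\SD(A)$. All elements of $V_i$, $i\geq1$, have divergence zero.
\end{theor}
\Proof We have $\Tr J(E)=n$. By Theorem \ref{t1} and Lemma \ref{in}, it suffices to show that $f=\Tr J(D)$ lies in $[U,U]+\Rad U$ for every $D\in C$.

In cases (1) and (2), $U$ has the form $F\otimes F'$ of Lemma \ref{cycle}. In case (1), use Lemma \ref{NS} and take $F'=K$. In case (2), the words $uy_1v$ form a basis of $Uy_1$, so we take $F=K\langle x_1,\ldots,x_n\rangle$ and $F'=F^{\mathrm{op}}\simeq F$. Lemmas \ref{det} and \ref{cycle} now give $f\in[U,U]$.

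In cases (3) and (4), the algebra $S=U/\Rad U$ is commutative. This is clear in case (3). In case (4), $U$ is generated by the $l_a$, and
\[
[l_a,l_b]=l_{[a,b]},\qquad l_{[a,b]}l_c=0\qquad(a,b,c\in A).
\]
So each $[l_a,l_b]$ spans a right ideal of square zero and lies in $\Rad U$. Being commutative with zero radical, $S$ has no nonzero nilpotents. Lemma \ref{det}, applied to the projection $U\to S$, gives $f\in\Rad U$. $\Box$

\medskip

The last step applies to every variety for which $U/\Rad U$ is commutative.

\section{A tangent derivation of nonconstant divergence}

Problem 2 of \cite{SU} asks whether $T(\Aut(A))\subseteq\SD(A)$ for every variety. We give a counterexample. Put $w=[z_1,z_2]$ and $P=K\langle z_1,z_2\rangle/(w^4)$.

\begin{lm}\label{P}
$\Rad P=0$ and $w^2\notin K+[P,P]$.
\end{lm}
\Proof Order words by length and then lexicographically, with $z_1>z_2$. The leading word of $w^4$ is $(z_1z_2)^4$, and its self-overlaps are $(z_1z_2)^4v$, where $v=(z_1z_2)^k$ and $1\leq k\leq3$. They are resolvable, because
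\[
w^4v-vw^4=w^4(v-w^k)-(v-w^k)w^4
\]
and all words of $v-w^k$ are smaller than $v$. By the Diamond Lemma \cite{Bergman}, the words not containing $(z_1z_2)^4$ form a basis of $P$.

If $m,m'$ are basis words, then so is $mz_1^2z_2^2m'$. Hence, for nonzero $f,f'\in P$ with leading words $m,m'$, the element $(1-fz_1^2z_2^2)f'$ has leading word $mz_1^2z_2^2m'$ and is not $1$. Thus $1-fz_1^2z_2^2$ is not invertible, and $f\notin\Rad P$.

Finally, $P$ is graded and agrees with the free algebra in degrees less than $8$. Modulo commutators $w^2\equiv2(z_1z_2)^2-2z_1^2z_2^2$, and these two words are not cyclic shifts of each other. $\Box$

\begin{pr}
Let $\M$ be defined by the identities $a(bc)=0$ and $[r_a,r_b]^4c=0$, where $r_a$ is right multiplication by $a$. If $A$ is its free algebra on $x_1,x_2$, then $T(\Aut(A))\not\subseteq\SD(A)$.
\end{pr}
\Proof Put $W=[r_{x_1},r_{x_2}]$. Since $r_a=0$ for $a\in A^2$, the endomorphisms $x_1\mapsto x_1\pm W^2x_1$, $x_2\mapsto x_2$ commute with $r_{x_1}$ and $r_{x_2}$. They are mutually inverse because $W^4=0$. So $D=(W^2x_1)\partial_1$ lies in $T(\Aut(A))$.

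Let $M=Pe_1\oplus Pe_2\oplus Pe$ be a free left $P$-module. Let $\ell:M\to Kz_1+Kz_2$ be the linear map with $\ell(e_k)=z_k$ that vanishes on $e$ and on $z_1M+z_2M$. With the product $a\cdot b=\ell(b)a$, the space $M$ is an algebra in $\M$, since $\ell(b\cdot c)=0$ and $[\ell(a),\ell(b)]\in Kw$. Through the homomorphism $x_k\mapsto e_k$, the algebra $U$ acts on the ideal $Pe$. This action gives a surjective homomorphism $\pi:U\to P$ with $\pi(r_{x_k})=z_k$ and $\pi(l_a)=0$ for all $a\in A$.

The rule $d(ax_k)=r_{x_k}d(a)+l_ay_k$ shows that $\pi(\Tr J(D))=w^2$. By Lemma \ref{P}, $\pi$ maps $K+[U,U]+\Rad U$ into $K+[P,P]$, which does not contain $w^2$. Hence $\mathrm{div}(D)$ is not constant. $\Box$

\end{document}
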